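\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\cL}{\mathcal L}

\title{\textbf{The Mean Number of Components of a Meandric System,\\ beyond the Square-Root Error}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goulden, Nica and Puder showed that a random meandric system of order $n$ with shallow top has on average $\frac n3+\frac{28}{27}+o(1)$ components. With no restriction on the top, F\'eray and Th\'evenin proved that the average is $\kappa n+o(n)$ for a constant $\kappa$. We show that it is $\kappa n+O(n^{2-\sqrt3+\varepsilon})$ for every $\varepsilon>0$, where $2-\sqrt3\approx0.268$. This determines the average distance in the Hasse diagram of $\NC(n)$ to the same precision. The main step is a bound, with the same exponent, on the expected number of macroscopic components.
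\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Framework of the paper}

A \emph{meandric system} of order $n$ consists of two non-crossing pairings of $2n$ points on a line, drawn on opposite sides of the line. Its components are called \emph{loops}, and a system with one loop is a \emph{meander}. Let $M_n$ be uniform among the $\Cat_n^2$ systems of order $n$, and let $c_n'$ be its expected number of loops.

Meandric systems correspond to pairs $(\pi,\rho)$ of non-crossing partitions. The number of loops is then $n-d_H(\pi,\rho)$, where $d_H$ is the distance in the Hasse diagram $\mathcal H_n$ of $\NC(n)$; see \cite[Theorem 4.4]{GNP}. So the average distance in $\mathcal H_n$ is $d_n'=n-c_n'$.

Goulden, Nica and Puder \cite[Theorem 1.3]{GNP} treated systems with \emph{shallow top}, where $\pi$ is an interval partition. For these the mean number of loops is $\frac n3+\frac{28}{27}+o(1)$. Fukuda and Nechita \cite{FN} later found the generating series of this class. For unrestricted systems, \cite{GNP} gives linear upper and lower bounds on $c_n'$ and asks whether $c'_n/n$ converges, as does Kargin \cite{Kar}. F\'eray and Th\'evenin \cite{FT} proved that it converges to a constant $\kappa\in[0.207,0.292]$. Janson and Th\'evenin \cite{JT} proved a central limit theorem for the number of translates of a fixed loop. The proof in \cite{FT} is by local convergence, and we know of no rate in the literature.

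\subsubsection*{Meandric systems with unrestricted top}

Throughout the paper,
\[
\beta=2-\sqrt3=0.2679\ldots
\]
The \emph{shape} of a loop is the meander left when all other loops are erased, taken up to cyclic rotation of its points. Let $N_\tau(n)$ be the number of loops of $M_n$ with shape $\tau$.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$,
\[
c_n'=\kappa n+O(n^{\beta+\varepsilon}),\qquad d_n'=(1-\kappa)n+O(n^{\beta+\varepsilon}).
\]
Moreover, there are constants $\kappa_\tau$ with sum $\kappa$ such that
\begin{equation}\label{eq:shapes}
\sum_\tau\bigl|\E N_\tau(n)-\kappa_\tau n\bigr|=O(n^{\beta+\varepsilon}).
\end{equation}
\end{thm}

A direct comparison with the local limit stops at an error of order $\sqrt n$. Even among loops with four points, on average of order $\sqrt n$ have two parts lying far from each other. We show that the effect of such loops cancels, by the Catalan recurrence. The loops that remain are controlled by the next theorem, in which the $2n$ points are ordered cyclically.

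\begin{thm}\label{thm:large}
Fix $\delta,\varepsilon>0$. The expected number of loops of $M_n$ that cannot be covered by two cyclic intervals with fewer than $\delta n$ points in total is $O(n^{\beta+\varepsilon})$.
\end{thm}

\begin{rem}
One might try to bound the number of large loops by the length of a path that they all cross. Borga, Gwynne and Park \cite{BGP} showed that the planar map of $M_n$ has diameter $n^{1/d+o(1)}$, where $0.275<1/d<0.282$, and that some loop has nearly this diameter. The bound of Theorem \ref{thm:large} is smaller than the diameter by a power of $n$.
\end{rem}

\subsubsection*{What remains open}

We do not expect $\beta$ to be optimal. Di Francesco, Golinelli and Guitter \cite{DGG} predicted the critical exponent for meandric systems with a weight per loop. Differentiating their prediction formally at weight $1$ suggests that
\[
c_n'=\kappa n+\frac{5}{3\sqrt3\,\pi}\log n+O(1).
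\]
If so, the constant $28/27$ has no analogue for unrestricted systems. We do not prove this, and we do not decide whether $c_n'-\kappa n$ is bounded.

\subsubsection*{Paper organization}

Section \ref{sec:back} fixes notation. Section \ref{sec:side} shows that four loops can seldom be close together. Section \ref{sec:weights} assigns weights to intervals so that every long path is heavy. It is the only section that uses Liouville quantum gravity. Section \ref{sec:large} combines the two results to prove Theorem \ref{thm:large}, and Section \ref{sec:mean} deduces Theorem \ref{thm:main}.

\section{Background on Loops, Gaps and Faces}\label{sec:back}

We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if also $b\lesssim a$. Constants may depend on $\delta$ and $\varepsilon$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. We put $t=\lceil(\log n)^2\rceil$ and assume $n$ large where needed.

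The numbers $u_j=4^{-j}\Cat_j$ decrease, and satisfy
\begin{equation}\label{eq:u}
u_j\asymp(j+1)^{-3/2},\qquad \frac{u_{j+1}}{u_j}=1-\frac3{2j+4},\qquad
\sum_{j\ge0}u_j=2,\qquad \sum_{i=0}^Nu_iu_{N-i}=4u_{N+1}.
\end{equation}
In particular $u_N/u_{N'}=1+O(|N-N'|/n)$ for $N,N'\in[n/4,2n]$.

Place the points $1,\dots,2n$ on the equator of a sphere. Intervals of points are cyclic. A \emph{gap} of a set $S$ of points is an open arc of the equator between consecutive points of $S$, and its \emph{length} is the number of points in it. Let $\ext_J(S)$ be the least total size of at most $J$ intervals covering $S$. It is increasing in $S$. It equals $2n$ minus the total length of the $J$ longest gaps (of all gaps, if there are fewer). Theorem \ref{thm:large} concerns loops with $\ext_2\ge\delta n$.

The \emph{$m$-cells} are the non-empty sets $\{jm+1,\dots,(j+1)m\}\cap\{1,\dots,2n\}$. For an $m$-cell $I$ we write $|I|=m$, even if $I$ is the last cell and is shorter. A \emph{path} is a sequence of consecutive arcs.

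Let $A$ be a non-crossing set of arcs. Its top arcs cut the upper hemisphere into \emph{faces}, and its bottom arcs do the same below. A point is \emph{free} on a side if no arc of $A$ on that side ends there. Let $|F|$ be the number of free points on the face $F$. Completing $A$ to a meandric system means choosing a non-crossing pairing in every face. So, given $A\subseteq M_n$, these pairings are independent and uniform. If $A$ is a union of loops with $2k$ points in all, and every $|F|$ is even, then
\begin{equation}\label{eq:prob}
\Prob(A\subseteq M_n)=16^{-k}u_n^{-2}\prod_Fu_{|F|/2}.
\end{equation}
Product formulas of this kind are also the starting point of the computations in \cite{FT,JT}.

\begin{lem}\label{lem:forest}
Every gap of a loop has even length. The graph whose vertices are the faces of the loop, and in which each gap joins the faces above and below it, is a forest.
\end{lem}

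\begin{proof}
The two ends of an arc have positions of opposite parity, and also ranks of opposite parity among the points of the loop. So position minus rank has constant parity along the loop, which gives the first claim. For the second, the loop bounds two discs, and the gaps are disjoint cross-cuts dividing these discs into the faces.
\end{proof}

\section{Loops That Run Side by Side}\label{sec:side}

Let $C,C'$ be distinct loops. A \emph{bridge} between them is a gap of $C\cup C'$ with one end on each. The bridges are disjoint cross-cuts of the annulus bounded by $C$ and $C'$, so they are cyclically ordered around it. A \emph{run} is an interval in this cyclic order.

The first lemma says that among many short bridges, one must be almost empty. The counting is in the style of Kesten's pattern theorem \cite{Kes}.

\begin{lem}\label{lem:run}
W.o.p.\ the following holds for all pairs of loops of $M_n$ and all $m\ge1$. A run whose bridges all have length at least $2$ contains fewer than $4mt$ bridges of length at most $m$.
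\end{lem}

\begin{proof}
There are at most $2n$ bridges, so it suffices to treat one $m\le n$ and take a union bound.

A \emph{pattern} is a system of two loops on points $1,\dots,2k$, together with a non-negative integer length for each of its $2k$ gaps, such that the total length $|F|$ on each face is even. Its \emph{order} is $k$ plus half the sum of the lengths. Its \emph{weight} is $16^{-k}\prod_Fu_{|F|/2}$. Patterns of order $\nu$ describe the pairs of loops of $M_\nu$ whose union contains the point $1$, and $M_\nu$ has at most $\nu$ such pairs. By \eqref{eq:prob}, the total weight of all patterns is at most $\sum_\nu\nu u_\nu^2<\infty$. Hence the pairs (pattern of order at most $n$, run) have total weight $O(n^2)$.

Let $Z$ be the total weight of the pairs (pattern of order $n$, run) that violate the statement. Given such a pair, choose $t$ bridges of length at most $m$ in the run, and replace each of their lengths by its residue modulo $2$. There are at least $\binom{4mt}{t}\ge(4m)^t$ choices. The result is again a pattern with a run, and its weight is no smaller because $u_j$ decreases.

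The modified bridges can be recognized: they are the bridges of the run with length $0$ or $1$. So each result arises in at most $m^t$ ways, and $Z\lesssim4^{-t}n^2$. By \eqref{eq:prob} and rotation invariance, a violation has probability at most $2nu_n^{-2}Z\lesssim n^64^{-t}$.
\end{proof}

Given a family $\cL$ of loops, call an interval \emph{crowded} if it meets at least four members of $\cL$.

\begin{prop}\label{prop:crowded}
W.o.p., for every family $\cL$ of loops of $M_n$ and every $m\ge1$, the number of crowded $m$-cells is at most $K_0\,mt\,|\cL|$, where $K_0$ is an absolute constant.
\end{prop}

\begin{proof}
Assume the conclusion of Lemma \ref{lem:run}. Let $C,C',D,D'$ be distinct loops. Removing two bridges between $C$ and $C'$ disconnects their annulus, and $D$ is connected. So the bridges met by $D$ form a run, possibly empty. The same holds for $D'$. The bridges met by both therefore form at most two runs, and they all have length at least $2$. Fewer than $8mt$ of them have length at most $m$.

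In each crowded $m$-cell choose a minimal crowded interval. It meets exactly four members of $\cL$, and its endpoints lie on two of them which meet it nowhere else. Its interior is thus a bridge between these two, met by the other two. So each set of four loops arises from at most $\binom42\cdot8mt$ cells. It remains to show that only $O(|\cL|)$ sets arise. We use the sampling method of Clarkson and Shor \cite{CS}; compare \cite[Section 5]{AKP}.

Let $G_i(\cL)$ be the simple graph on $\cL$ in which two loops are adjacent if some bridge between them meets at most $i$ other members of $\cL$. The graph $G_0(\cL)$ is planar: draw $\cL$ and the equator, and contract each loop. Let $\cL'$ contain each member of $\cL$ independently with probability $1/2$. An edge of $G_2(\cL)$ is an edge of $G_0(\cL')$ with probability at least $1/16$. Hence $G_2(\cL)$ has at most $16\cdot3\,\E|\cL'|=24|\cL|$ edges.

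For $\cL_1\subseteq\cL$, the subgraph of $G_2(\cL)$ induced on $\cL_1$ is contained in $G_2(\cL_1)$, so it has a vertex of degree at most $48$. Removing such vertices one at a time shows that $G_2(\cL)$ has at most $\binom{48}3|\cL|$ cliques of size four. Each of our sets is such a clique, since its interval contains a bridge between any two of its members.
\end{proof}

\section{Conformal Weights on Intervals}\label{sec:weights}

Fix $\varepsilon\in(0,1/10)$ and put $V=\lceil n^{1-4\varepsilon}\rceil$. A path is \emph{long} if its points cannot be covered by $n^\varepsilon$ intervals of $V$ points each. Let $m_0$ and $m_1$ be the least powers of two with $m_0\ge16t^2$ and $m_1\ge2n$. A \emph{dyadic cell} is an $m$-cell with $m$ a power of two and $m_0\le m\le m_1$.

In this section we use the \emph{free system}. It is obtained from two independent simple random walks with $2n$ steps, one for each side. Each up-step is joined by an arc to the down-step that first returns the walk to its previous height, if there is one.

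\begin{prop}\label{prop:weights}
The free system can be coupled with random weights $w(I)\ge0$ on the dyadic cells so that:
\begin{enumerate}
\item w.o.p., every family of dyadic cells that covers the points of a long path has total weight at least $1$;
\item the energy $\mathcal E=\sum_Iw(I)^{1+\beta}|I|^\beta$ satisfies $\E\,\mathcal E\lesssim n^{\beta+5\varepsilon}$.
\end{enumerate}
\end{prop}

The weights will be normalized Euclidean diameters in a conformal picture of the system. Passing to this picture by a strong coupling of walks with Brownian motions is the method of Gwynne, Holden and Sun \cite{GHS}, applied to meandric systems in \cite{BGP}. We put
\[
q=1-\beta=\sqrt3-1,\qquad p=1+\beta.
\]
The value of $\beta$ is dictated by the identity $p=q+q^2$.

\subsubsection*{Results used from the literature}

Let $\mu_h$ be the area measure of a $\sqrt2$-quantum cone in the circle-average embedding. It is a random locally finite measure on $\mathbb C$, without atoms, with full support and infinite total mass. Let $\eta$ be an independent whole-plane space-filling $\mathrm{SLE}_8$ from $\infty$ to $\infty$. Its law as an unparametrized curve is scale invariant. Put $\mu=n^3\mu_h$, and parametrize $\eta$ so that $\eta(0)=0$ and $\mu(\eta[a,b])=b-a$. We write $B(z,r)$ for the open disc.

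\begin{enumerate}
\item[(F1)] \emph{Mating of trees} \cite[Theorem 1.9]{DMS}. There are independent standard two-sided Brownian motions $X^+,X^-$ such that $\eta(a)=\eta(b)$ whenever $X_a=X_b=\min_{[a,b]}X$ for $X=X^+$ or $X=X^-$. For fixed $a$, the pair $(\mu,\eta(a+\cdot))$ has the same law as $(\mu,\eta)$, modulo similarities of the plane.

\item[(F2)] \emph{Moments} \cite{DMS}, \cite[Section 2]{RV}. On the unit disc $\mu_h=|z|^{-2}\nu$, where $\nu$ is the Gaussian multiplicative chaos with parameter $\sqrt2$ and covariance $-\log|z-z'|$. Rescaling a disc about $0$ preserves the law of $\nu$ up to a random constant factor. For real $s<2$ and a disc $D\subseteq B(0,1/4)$ of radius $r$, one has $\E\,\nu(D)^s\le C_sr^{3s-s^2}$.

\item[(F3)] \emph{Roundness} \cite[Proposition 3.4 and Remark 3.9]{GHM}. For fixed $\zeta>0$, w.o.p.\ every segment of $\eta$ that lies in the closed unit disc and has diameter at least $1/2$ contains a disc of radius $n^{-\zeta}$.

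\item[(F4)] \emph{Strong coupling} \cite{KMT}. The two walks can be coupled with $X^+$ and $X^-$ so that w.o.p.\ each differs from its Brownian motion by at most $t$ at all times $0,1,\dots,2n$.
\end{enumerate}

\subsubsection*{Relative sizes of cells}

Let $r(z)=\sup\{r:\mu(B(z,r))\le V\}$. This function is positive, finite and $1$-Lipschitz. Identify the $m$-cell starting at $jm+1$ with the time interval $I=[jm,(j+1)m]$, and put
\[
\ell(I)=\min\Bigl\{1,\ \sup_{s\in I}\frac{|\eta(s)-\eta(jm)|}{r(\eta(jm))}\Bigr\}.
\]
This quantity is invariant under similarities. Part (2) of the next lemma is a computation of KPZ type, as in \cite{DS}.

\begin{lem}\label{lem:lqg}
\begin{enumerate}
\item W.o.p., for each $x\in\{1,\dots,2n\}$ and $z=\eta(x)$, the disc $B(z,r(z)/2)$ meets $\eta(I)$ for at most $n^\varepsilon$ of the $V$-cells $I$.
\item For every $m$-cell $I$, we have $\E\,\ell(I)^p\lesssim n^{\varepsilon/2}(m/V)^q$.
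\end{enumerate}
\end{lem}

\begin{proof}
Take $\zeta=\varepsilon/10$ in (F3).

(1) By (F1) and a union bound we may take $z=0$, with the cells shifted in time. The radius $r=r(0)$ is independent of the unparametrized curve, so (F3) applies at scale $r$. Images of distinct cells have mass $V$ and overlap in $\mu$-null sets. Hence their interiors are disjoint, and at most one lies inside $B(0,r)$. Any other image that meets $B(0,r/2)$ contains a segment crossing from radius $r/2$ to radius $r$. It therefore contains a disc of radius $n^{-\zeta}r$ inside $B(0,r)$. Comparing areas, there are at most $1+n^{2\zeta}$ cells in all.

(2) By (F1) we may take $I=[0,m]$. Summing (F2) over dyadic annuli gives
\begin{equation}\label{eq:posmom}
\E\,\mu_h(B(0,a))^s\lesssim a^{s-s^2}\qquad(0<s<1\text{ fixed},\ a\le1/4).
\end{equation}
Markov's inequality with $s=1/2$ gives $\Prob(r(0)<n^{-14})\lesssim n^{-2}$. Using (F2) with $s=-1$ gives $\Prob(r(0)\ge1/4)\lesssim n^{-2}$. Outside these events, $a/2\le r(0)<a$ for one of $O(\log n)$ powers of two $a\le1/4$.

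Fix such an $a$, and fix $\lambda\in[1/n,1]$. Follow $\eta$ from $0$ until it first reaches distance $\lambda a/2$. By (F3), w.o.p.\ this segment contains a disc $D$ of radius $n^{-\zeta}\lambda a/2$. We choose $D$ as a function of the unparametrized curve, so it is independent of $\mu$, and we condition on it. If $a/2\le r(0)<a$ and $\ell(I)\ge\lambda$, then $D\subseteq\eta(I)$, and so
\[
\mu_h(B(0,a))/\mu_h(D)\ge V/m.
\]

To bound the $q$th moment of this ratio we may rescale to $a=1/4$, by (F2). The covariance $-\log|z-z'|$ is positive on a neighbourhood of $B(0,1/4)$. Pitt's theorem \cite{Pitt} says that increasing functions of a Gaussian vector with non-negative covariances are non-negatively correlated. It applies to Riemann sums for the regularized masses, and the property passes to limits in distribution. Therefore
\[
\E\Bigl[\frac{\mu_h(B(0,1/4))^q}{\mu_h(D)^q}\Bigr]
\le\E\,\mu_h(B(0,1/4))^q\cdot\E\,\mu_h(D)^{-q}
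\lesssim\lambda^{2q}(n^{-\zeta}\lambda)^{-3q-q^2}\le n^{3\zeta}\lambda^{-p}.
\]
Here we used \eqref{eq:posmom}, the bound $\mu_h(D)\ge\lambda^{-2}\nu(D)$, and (F2) with $s=-q$. Markov's inequality and a sum over $a$ give
\[
\Prob(\ell(I)\ge\lambda)\lesssim n^{3\zeta}(\log n)(m/V)^q\lambda^{-p}+n^{-2}.
\]
Integrate against $p\lambda^{p-1}\,d\lambda$. The range $\lambda<1/n$ and the term $n^{-2}$ contribute $O(1/n)$, and $1/n\le(m/V)^q$.
\end{proof}

Two $m$-cells $I=[a,b]$ and $I'=[a',b']$ with $b\le a'$ are \emph{neighbours} if, for $X=X^+$ or $X=X^-$,
\[
\max\Bigl\{\min_IX,\ \min_{I'}X\Bigr\}\le\min_{[b,a']}X+\sqrt m.
\]
Each cell also counts as its own neighbour.

\begin{lem}\label{lem:deg}
W.o.p.\ every dyadic cell has at most $t$ neighbours.
\end{lem}

\begin{proof}
It suffices to show that the number of neighbours has a uniform exponential tail. By scaling and symmetry, take $I=[0,1]$ and count later neighbours through one Brownian motion $X$. Each contains a point of
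\[
T=\Bigl\{s\ge1:X_s\le\min_{[1,s]}X+1\Bigr\},
\]
namely the point where $X$ is least on that cell. Define stopping times by $\sigma_1=1$ and $\sigma_{i+1}=\inf\bigl(T\cap[\sigma_i+1,\infty)\bigr)$. The intervals $[\sigma_i,\sigma_i+1]$ cover $T$, and each meets at most three cells.

The events $X_{\sigma_i+1}\le X_{\sigma_i}-2$ are independent, have a fixed positive probability, and each lowers the running minimum by at least $1$. Once more than $X_1-\min_IX+1$ of them have occurred, no later cell is a neighbour. Since $X_1-\min_IX$ has a Gaussian tail, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Consider the event that the conclusions of (F4), Lemma \ref{lem:lqg}(1) and Lemma \ref{lem:deg} hold, and that $X^\pm$ oscillate by at most $t$ on each $[j-1,j]$ with $1\le j\le2n$. It holds w.o.p. On this event put
\[
w(I)=12\sum_{I'\text{ neighbour of }I}\ell(I'),
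\]
and off it put $w=0$. Since $q+\beta=1$, for each size $m$ we get
\[
\E\sum_{|I|=m}w(I)^pm^\beta\le(12t)^pm^\beta\sum_{|I|=m}\E\,\ell(I)^p\lesssim t^pn^{1+\varepsilon/2}V^{-q}.
\]
There are $O(\log n)$ sizes, which gives (2).

For (1), consider an arc with ends $x<y$, and let $X$ be the Brownian motion of its side. Let $s_0$ minimize $X$ on $[x,y]$. The coupling gives $X_x,X_y\le X_{s_0}+4t$. Let $Z_x$ be the set of $s\in[x,s_0]$ with $X_s=\min_{[x,s]}X$. By (F1), $\eta$ takes equal values at the two ends of each component of $[x,s_0]\setminus Z_x$. So $\eta(Z_x)$ is a connected set containing $\eta(x)$ and $\eta(s_0)$. Because $4t\le\sqrt{m_0}$, the set $Z_x$ is covered by the neighbours of any dyadic cell containing $x$. The same statements hold backwards from $y$.

Now let $\mathcal I$ cover a long path $P$, and let $\mathcal I^+$ consist of all neighbours of its members. By the last paragraph, the images of the cells in $\mathcal I^+$ cover a connected set containing $\eta(x)$ for every point $x$ of $P$. Fix one such $z=\eta(x)$ and write $r=r(z)$. By Lemma \ref{lem:lqg}(1), this connected set leaves $B(z,r/2)$. Hence the images $\eta(I)$, $I\in\mathcal I^+$, that meet $B(z,r/2)$ have diameters summing to at least $r/2$.

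If one of these cells has $\ell(I)>1/2$, we are done. Otherwise, for each of them let $z'$ be the starting point of $\eta(I)$, so that $\eta(I)$ lies within distance $b=\ell(I)r(z')$ of $z'$. Then $r(z')\le r+|z-z'|\le3r/2+b$, whence $b\le3\ell(I)r$. So $\eta(I)$ has diameter at most $6\ell(I)r$. It follows that $\sum_{I\in\mathcal I^+}\ell(I)\ge1/12$, which gives (1).
\end{proof}

\section{Counting Large Loops}\label{sec:large}

Keep $\varepsilon$ and $V$ as above, fix $\delta\in(0,1)$, and put
\[
R=\lceil4n^\varepsilon\rceil,\qquad J=\lceil6/\varepsilon\rceil.
\]
We count in turn the loops meeting many cells, those with large $\ext_J$, and those with large $\ext_2$. The first count is a length--area argument of the kind used for extremal length.

\begin{prop}\label{prop:many}
The expected number of loops of $M_n$ that meet more than $R$ of the $V$-cells is $O(n^{\beta+10\varepsilon})$.
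\end{prop}

\begin{proof}
Such a loop contains a path meeting exactly $R+1$ of the $V$-cells. This path is long, because an interval of $V$ points meets at most three cells. It also misses an interval of at least $n/(R+1)$ points. So it misses one of $O(R)$ fixed intervals of $N'=\lfloor n/(3R+3)\rfloor$ points. Put $N=2n-N'$, and let $\cL$ be the family of loops that contain a long path with all its points in $\{1,\dots,N\}$. By rotation invariance it suffices to prove $\E|\cL|\lesssim n^{\beta+9\varepsilon}$.

We first move the weights to $M_n$. Consider the set of top arcs with both ends in $\{1,\dots,N\}$, and a possible value of this set that leaves $h$ of these points unmatched. In the free system it has probability $(h+1)2^{-N}$, since the unmatched steps are some down-steps followed by some up-steps. In $M_n$ its probability is either zero or, by the ballot formula,
\[
\frac1{\Cat_n}\cdot\frac{h+1}{N'+1}\binom{N'+1}{(N'-h)/2}\lesssim(h+1)2^{-N}\Bigl(\frac n{N'}\Bigr)^{3/2}.
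\]
So the arcs of $M_n$ within $\{1,\dots,N\}$, on both sides, have a law of density $O(n^{3\varepsilon})$ with respect to the free law. Given these arcs, sample $w$ from its conditional law in Proposition \ref{prop:weights}. Then w.o.p.\ property (1) holds for the long paths within $\{1,\dots,N\}$, and $\E\,\mathcal E\lesssim n^{\beta+8\varepsilon}$.

Assume this property, the conclusion of Proposition \ref{prop:crowded}, and $|\cL|\ge4$. Start from the single $m_1$-cell, which is crowded, and keep halving every crowded cell of size greater than $m_0$. Let $\mathcal P$ be the resulting partition. Each cell of $\mathcal P$ has a crowded parent, so $\mathcal P$ has $O(mt|\cL|)$ cells of size $m$. Therefore
\[
\sum_{I\in\mathcal P}|I|^{-1}\lesssim t^2|\cL|.
\]
Each cell of $\mathcal P$ meets at most $m_0$ members of $\cL$, and each member meets cells of total weight at least $1$. By H\"older's inequality,
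\[
|\cL|\le m_0\sum_{I\in\mathcal P}w(I)
\le m_0\,\mathcal E^{1/p}\Bigl(\sum_{I\in\mathcal P}|I|^{-1}\Bigr)^{\beta/p}
\lesssim t^2\,\mathcal E^{1/p}\bigl(t^2|\cL|\bigr)^{\beta/p}.
\]
As $p-\beta=1$, this gives $|\cL|\lesssim t^4\mathcal E$. Take expectations, using $|\cL|\le n$ on the exceptional event.
\end{proof}

\begin{lem}\label{lem:explore}
With probability $1-O(n^{-2})$, every loop of $M_n$ with $\ext_J\ge\delta n$ meets more than $R$ of the $V$-cells.
\end{lem}

\begin{proof}
Fix a starting point and reveal the arcs of its loop one after another. Suppose the next arc lies in a face, of the arcs revealed so far, with $2s$ free points. It splits the other free points of that face into parts of sizes $2i$ and $2(s-1-i)$, where $i\le(s-1)/2$. Call $i$ its \emph{width}. Given the past, each possible width $i$ has probability comparable to
\[
\Cat_i\Cat_{s-1-i}/\Cat_s\asymp(i+1)^{-3/2}.
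\]
Call the arc \emph{wide} if $i\ge V$, and \emph{very wide} if $i\ge W:=\delta n/(4R)$. Note that $W\ge2V$. If a very wide arc is possible, so are all widths in $[V,2V]$. Hence, given the past and given that the arc is wide, it is very wide with probability $O(\sqrt{V/W})$.

Suppose that the loop meets at most $R$ cells. An arc within one cell is not wide. Nor is an arc joining two cells already joined on the same side, because the part between the two arcs lies in those two cells. So the wide arcs on each side form a simple outerplanar graph on at most $R$ cells. There are thus at most $4R$ wide arcs.

Suppose also that $\ext_J\ge\delta n$. The union of the cells met has at most $RV\le\delta n/2$ points and at most $R$ non-empty gaps. Its gaps other than the $J$ longest have total length at least $\delta n/2$. So $J+1$ of its gaps have length at least $2W$, and they divide the points of the loop into $J+1$ groups. When an arc enters a new group, its new end has at least $2W$ consecutive unvisited points on either side. These lie on the same face as the arc, so the arc is very wide.

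Thus $J$ of the first $4R$ wide arcs are very wide. The probability of this is
\[
\lesssim\bigl(R\sqrt{V/W}\bigr)^J\lesssim n^{-\varepsilon J/2}\le n^{-3}.
\]
Sum over the starting point.
\end{proof}

Since $J$ does not depend on $\delta$, we have proved that for every fixed $\delta'>0$,
\begin{equation}\label{eq:extJ}
\E\,\#\{\text{loops of }M_n\text{ with }\ext_J\ge\delta'n\}\lesssim n^{\theta},\qquad\text{where }\theta=\beta+10\varepsilon.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By \eqref{eq:extJ} we need only count loops with $\ext_2\ge\delta n$ and $\ext_J<\delta n/2$. Fix a power of two $L\le n$, and consider those with $2L\le\ext_J<4L$. We show that their expected number is $O(L^\theta)$. Summing over $L$ and renaming $\varepsilon$ then proves the theorem.

Such a loop has three gaps of length at least $\delta n/(2J)$. Mark a longest gap $e_0$. Record the meander obtained by numbering the points from the end of $e_0$, and the half-lengths $g_e$ of the other gaps. Call this record an \emph{open loop}. If it has $2k$ points, give it the weight
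\[
\omega=16^{-k}\prod_{F\text{ not adjacent to }e_0}u_{|F|/2}.
\]
The two faces at $e_0$ contribute $O(u_n^2)$ to the product in \eqref{eq:prob}. So the expected number we seek is $O(n\,\Omega)$, where $\Omega$ is the total weight of the open loops that arise.

Let $G$ be the set of gaps $e\ne e_0$ with $g_e>4L$. The gaps outside the $J$ longest have half-lengths summing to less than $2L$, so $|G|<J$. \emph{Compress} the open loop by replacing each $g_e$, $e\in G$, with an arbitrary integer in $(2L,4L]$. Let $\Omega'$ be the total weight of the distinct open loops obtained in this way.

A compressed open loop defines a loop in order $n'=16JL$, by giving all remaining points to $e_0$. There $e_0$ is the unique longest gap, and $\ext_J$ is unchanged, so $\ext_J\ge n'/(8J)$. Each of the $2n'$ placements has probability at least $\omega$ in $M_{n'}$, because $u_j$ decreases. By \eqref{eq:extJ} in order $n'$,
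\begin{equation}\label{eq:omega}
\Omega'\lesssim L^{\theta-1}.
\end{equation}

To compare $\Omega$ with $\Omega'$, fix the meander, the set $G$, and the $g_e$ for $e\notin G$. Let $f\le2J$ be the number of faces adjacent to a gap of $G$ but not to $e_0$. Only their factors in $\omega$ vary. After compression these faces have size $O(L)$. So the product of their factors, summed over compressions, is at least a constant times $L^{|G|-3f/2}$.

For the uncompressed sum we use the forest of Lemma \ref{lem:forest}. Root the tree containing $e_0$ at that edge, root any other tree at a vertex, and assign to each $e\in G$ its end farther from the root. The assigned faces are distinct and not adjacent to $e_0$. The face assigned to $e$ contributes $O(g_e^{-3/2})$, and each of the other $f-|G|$ faces contributes $O(L^{-3/2})$. Summing $g^{-3/2}$ over $g>4L$ gives $O(L^{-1/2})$, and summing over $g\ge\delta n/(4J)$ gives $O(n^{-1/2})$.

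If $\delta n/(4J)>4L$, two gaps of $G$ lie in the latter range. If not, then $L\asymp n$. In both cases the uncompressed sum is
\[
\lesssim\frac Ln\,L^{-|G|/2}L^{-3(f-|G|)/2}=\frac Ln\,L^{|G|-3f/2}.
\]
A compressed open loop has fewer than $J$ gaps with $g_e>2L$, so it comes from at most $2^J$ sets $G$. Hence $\Omega\lesssim(L/n)\Omega'$, and \eqref{eq:omega} gives $n\,\Omega\lesssim L^\theta$.
\end{proof}

\section{The Average Distance in the Graphs $\mathcal H_n$}\label{sec:mean}

For a loop with $2k$ points write $\ext_2=2y$. Thus $y$ is $k$ plus half the total length of all gaps but the two longest. Suppose $y\le n/10$. \emph{Mark} the loop by choosing a longest gap $e_1$. Let $e_2$ be the longest remaining gap, taking the first after $e_1$ in case of a tie. There is one marking, except that there are two when $e_1$ and $e_2$ have equal length.

The \emph{core} $\sigma$ of a marked loop records the meander obtained by numbering its points from the end of $e_1$, the index of $e_2$, and the lengths of all gaps other than $e_1,e_2$. It determines the shape and the number $y=y(\sigma)$. A marked loop is specified by its core, one of $2n$ positions, and the half-length $j$ of $e_2$. The allowed values are
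\[
j_0\le j\le(n-y)/2,
\]
where the threshold $j_0\le y$ depends only on $\sigma$.

Let $a_n(\sigma)$ be the sum of the probabilities \eqref{eq:prob} over these $j$, with the term $j=(n-y)/2$ halved if it occurs. We write $\sum'$ for a sum with this convention. The expected number of loops with shape $\tau$ and a given $y\le n/10$ is then $2n\sum_\sigma a_n(\sigma)$, summed over cores with that shape and that $y$.

The next lemma is the cancellation mentioned in the Introduction. Estimating term by term would give only $\sqrt{y/n}$ in place of $y/n$.

\begin{lem}\label{lem:core}
There are numbers $a(\sigma)>0$ and an absolute constant $K\ge5$ such that
\[
|a_n(\sigma)-a(\sigma)|\le K\,\frac{y(\sigma)}n\,a(\sigma)\qquad\text{whenever }y(\sigma)\le n/10.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:forest}, the gaps $e_1,e_2$ share at most one face. Let $\alpha$ be $16^{-k}$ times the factors $u_{|F|/2}$ of the faces adjacent to neither. Below, $b,b',c,c'\in[0,y]$ denote the contributions of the other gaps to the half-sizes of the faces at $e_1$ and $e_2$. All these numbers depend only on $\sigma$.

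\emph{No shared face.} Here
\[
a_n(\sigma)=\alpha\,{\sum_j}'u_{j+b}u_{j+b'}\,\frac{u_{n-y-j+c}\,u_{n-y-j+c'}}{u_n^2},
\]
and the fraction is $1+O((y+j)/n)$. Put $S=\sum_{j\ge j_0}u_{j+b}u_{j+b'}$ and $a(\sigma)=\alpha S$. The terms with $j\ge y$ show that $S\gtrsim y^{-2}$. Hence
\[
\sum_{j\ge j_0}(y+j)u_{j+b}u_{j+b'}\le2yS+O(1/y)\lesssim yS.
\]
The terms of $S$ with $j\ge(n-y)/2$ sum to $O(n^{-2})=O(yS/n)$. This proves the claim in this case.

\emph{One shared face.} Here
\[
a_n(\sigma)=\alpha\,\frac{u_{n-y+c'}}{u_n^2}\,{\sum_j}'u_{j+b}\,u_{n-y-j+c}.
\]
Put $N=n-y+b+c$ and $i_0=j_0+b\le2y$. With $i=j+b$, the summand is $u_iu_{N-i}$, and $i$ runs from $i_0$ to within $y/2+1$ of $N/2$. The terms in that neighbourhood of $N/2$ are $O(n^{-3})$. By symmetry and the Catalan recurrence in \eqref{eq:u}, the sum equals
\[
2u_{N+1}-\sum_{i<i_0}u_iu_{N-i}+O(yn^{-3})
=u_N\Bigl(2-\sum_{i<i_0}u_i+O(\sqrt y/n)\Bigr).
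\]
In the last step we used $\sum_{i<2y}iu_i\lesssim\sqrt y$ and $yn^{-3/2}\le\sqrt y/n$. Now
\[
S:=2-\sum_{i<i_0}u_i=\sum_{i\ge i_0}u_i\gtrsim y^{-1/2},
\]
so the bracket is $S(1+O(y/n))$. Also $u_Nu_{n-y+c'}/u_n^2=1+O(y/n)$. The claim follows with $a(\sigma)=\alpha S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\theta\in(\beta,1)$. For an integer $L\ge1$ let $n'=\lceil4KL\rceil$. If $L\le y(\sigma)<2L$, then $a(\sigma)\le2a_{n'}(\sigma)$ by Lemma \ref{lem:core}. Loops of $M_{n'}$ with such a core have $\ext_2\ge n'/(3K)$. So Theorem \ref{thm:large} in order $n'$ gives
\begin{equation}\label{eq:tail}
\sum_{L\le y(\sigma)<2L}a(\sigma)\lesssim L^{\theta-1}.
\end{equation}
In particular $\sum_\sigma a(\sigma)$ converges. Let $\kappa_\tau$ be twice the sum of $a(\sigma)$ over the cores of shape $\tau$.

By Theorem \ref{thm:large}, the expected number of loops of $M_n$ with $y>n/10$ is $O(n^\theta)$. Lemma \ref{lem:core} therefore gives
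\[
\sum_\tau\bigl|\E N_\tau(n)-\kappa_\tau n\bigr|
\le2K\sum_{y(\sigma)\le n/10}y(\sigma)\,a(\sigma)+2n\sum_{y(\sigma)>n/10}a(\sigma)+O(n^\theta).
\]
Splitting both sums into dyadic ranges and applying \eqref{eq:tail} shows that the right side is $O(n^\theta)$. This is \eqref{eq:shapes}. It implies $c_n'=n\sum_\tau\kappa_\tau+O(n^\theta)$, so $\sum_\tau\kappa_\tau$ is the constant $\kappa=\lim c'_n/n$. Finally, $d_n'=n-c_n'$.
\end{proof}

\end{document}
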